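\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CalO}{\mathcal O}
\newcommand{\CalQ}{\mathcal Q}
\newcommand{\Fourier}{\mathcal F}
\newcommand{\FL}{{\mathcal F L^1}}
\newcommand{\Dec}{\mathcal D(\mathcal Q,L^p,\ell^q_w)}
\newcommand{\lowA}{\mathrm A}
\newcommand{\analysis}{\mathscr C}
\newcommand{\synthesis}{\mathscr D}
\DeclareMathOperator{\supp}{supp}

\begin{document}

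\title[A short proof of the Walnut--Daubechies criterion]
{A short proof of the Walnut--Daubechies criterion for Besov-type decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romero, van Velthoven and Voigtlaender proved that the frame operator of a structured function
system on sufficiently fine lattices is invertible on Besov-type decomposition spaces. We give a
short proof of their theorem, for all exponents $p,q\in[1,\infty]$, under slightly weaker
hypotheses and with a smaller explicit constant. Between two sets of the frequency cover, each
generator produces only finitely many aliasing terms, and it suffices to count them. The argument
applies directly to every element of the space and uses only smooth Fourier multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\in L^1(\R^d)\cap L^2(\R^d)$ have a smooth Fourier transform, and let
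$S_j=A_j(\cdot)+b_j$, $j\in J$, be countably many invertible affine maps of $\R^d$.
Together with a resolution $\delta>0$, these data generate the system
\begin{equation}\label{eq:system}
  g_{j,k}:=g_j(\cdot-C_jk),\qquad
  \widehat{g_j}:=|\det A_j|^{-1/2}\,\widehat g\circ S_j^{-1},\qquad
  C_j:=\delta A_j^{-t},
\end{equation}
indexed by $j\in J$ and $k\in\Z^d$. Dilations $S_j$ give wavelets, and translations $S_j$ give
Gabor systems. If the \emph{frame operator}
\[
  Sf:=\sum_{j\in J}\sum_{k\in\Z^d}\langle f\mid g_{j,k}\rangle\,g_{j,k}
\]
is invertible on a function space, then each $f$ in that space has the expansion
\begin{equation}\label{eq:expansion}
  f=\sum_{j\in J}\sum_{k\in\Z^d}\langle S^{-1}f\mid g_{j,k}\rangle\,g_{j,k}.
\end{equation}

\subsection{The Walnut--Daubechies criterion}
For small $\delta$, the sum over $k$ in $\delta^dSf$ is a Riemann sum for a convolution. One
therefore expects $\delta^dS$ to be close to the Fourier multiplier $T$ with symbol
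$\sum_j|\widehat g\circ S_j^{-1}|^2$, and to be invertible under the \emph{Calder\'on condition}
\begin{equation}\label{eq:calderon}
  \sum_{j\in J}|\widehat g(S_j^{-1}\xi)|^2\ge \lowA>0\qquad\text{for a.e. }\xi\in\R^d .
\end{equation}
On $L^2$, this comparison underlies the frame criteria of Walnut \cite{Wal} and Daubechies
\cite[Chapter~3]{Dau}. Romero, van Velthoven and Voigtlaender \cite{RVV} carried it over to
Besov-type spaces. Our purpose is to give a short proof of their result.

\subsection{Besov-type decomposition spaces}
Suppose that the sets $Q_j=S_j(Q_j')$, with $Q_j'$ open and uniformly bounded, cover an open set
$\CalO\subset\R^d$ of full measure with bounded overlap. A partition of unity $(\varphi_j)_{j\in J}$
for the cover $\CalQ=(Q_j)_{j\in J}$ and a weight $w=(w_j)_{j\in J}$ determine the norm
\begin{equation}\label{eq:norm}
  \|f\|_{\Dec}:=\Big\|\big(w_i\,\|\Fourier^{-1}(\varphi_i\widehat f\,)\|_{L^p}\big)_{i\in J}\Big\|_{\ell^q}.
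\end{equation}
The resulting spaces go back to Triebel \cite{Tri} and to Feichtinger and Gr\"obner \cite{FG}.
They include the Besov, modulation and $\alpha$-modulation spaces. Precise definitions are in
Section~\ref{sec:spaces}.

\subsection{Overview of the results}
Put $G:=\max_{|\alpha|\le d+1}|\partial^\alpha\widehat g|$ and, for $i,j\in J$,
\[
  S_{i,j}:=S_j^{-1}\circ S_i,\qquad
  a_{i,j}:=\max\{1,\|A_j^{-1}A_i\|\},\qquad
  w_{i,j}:=\max\Big\{\frac{w_i}{w_j},\frac{w_j}{w_i}\Big\}.
\]
The hypotheses on $g$ are expressed through the quantities
\begin{align*}
  M_0&:=\sup_{i\in J}\sum_{j\in J}a_{i,j}^{d+1}
        \Big(\int_{Q_i'}G(S_{i,j}\xi)^{2(d+1)}\,d\xi\Big)^{\frac1{d+1}},\\
  M_{i,j}&:=w_{i,j}\,a_{i,j}^{3(d+1)}\int_{Q_i'}(1+|S_{i,j}\xi|)^{2d+2}\,G(S_{i,j}\xi)\,d\xi,\\
  M_1&:=\max\Big\{\sup_{i\in J}\sum_{j\in J}M_{i,j},\ \sup_{j\in J}\sum_{i\in J}M_{i,j}\Big\}.
\end{align*}

\begin{theorem}\label{thm:intro}
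Let $\CalQ=(S_j(Q_j'))_{j\in J}$ be an affinely generated cover of an open set
$\CalO\subset\R^d$ of full measure, and let $w$ be a $\CalQ$-moderate weight. There is an explicit
constant $C_{d,\CalQ,w}$ such that, whenever $g$ satisfies \eqref{eq:calderon}, $M_0$ and $M_1$ are
finite, and
\[
  C_{d,\CalQ,w}\,M_0^{\frac{d+1}{d+2}}\,M_1^{\frac{2}{d+2}}\,\delta<\lowA,
\]
the frame operator of \eqref{eq:system} is well-defined, bounded and boundedly invertible on $\Dec$
for all $p,q\in[1,\infty]$.
\end{theorem}

This contains \cite[Theorem~1.1]{RVV}, where $M_{i,j}$ carries the additional factor
$\max\{1,\|A_i^{-1}A_j\|\}^{2d+2}$. Our constant is given in Theorem~\ref{thm:main}, and
Remark~\ref{rem:constant} checks that it is smaller than the one in \cite[Theorem~7.5]{RVV}. The
remaining assertions of that theorem are covered by Proposition~\ref{prop:bounded} and
Remark~\ref{rem:pairing}. The proof also gives $\|\delta^dS-T\|=O(\delta^{2d+2})$, in place of the
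rate $O(\delta^{d+2})$ obtained in \cite{RVV}.

\subsection{Related work}
\mbox{}
\medskip

\noindent\emph{The original proof.}
The only earlier proof known to us is the one in \cite{RVV}. It starts from the Fourier-side
representation of $S$ for generalized shift-invariant systems \cite{HLW}, which requires a local
integrability condition and is available on a space of test functions. The off-diagonal part is
estimated by factorizing $\widehat g$ and summing one factor over the dual lattices. The diagonal
part is inverted with a calculus of non-smooth multipliers and Fa\`a di Bruno's formula.
Approximation arguments, of a special kind if $p$ or $q$ is infinite, then extend the estimates to
the whole space.

We keep the comparison of $\delta^dS$ with $T$. We also take from \cite{RVV} the Sobolev estimate in
Lemma~\ref{lem:sobolev} and the idea of controlling a reciprocal through $L^{d+1}$ norms. Schur's
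test for the interaction between generators and cover is used in both \cite{Voi22} and \cite{RVV}.

\medskip

\noindent\emph{Band-limited generators.}
If $\widehat g$ has compact support, then $\delta^dS=T$ for small $\delta$. This absence of aliasing
is the basis of the painless expansions of \cite{DGM}, of the decomposition of Besov spaces in
\cite{FJ}, and of the frames for decomposition spaces in \cite{BN}. We apply the same principle to
the band-limited pieces of a general generator.

\medskip

\noindent\emph{Other invertibility results.}
Wavelet frame operators have been inverted beyond $L^2$ by Calder\'on--Zygmund theory
\cite{GHHLWW,BL} and by oscillation estimates \cite{FM}; see \cite{RVV21} for systems generated by
group representations. These results rely on a group structure that a general cover lacks. For
general covers, \cite{Voi22} provides one-sided inverses of the analysis and synthesis operators,
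but not an inverse of $S$.

\subsection{Technical overview and organization}
Localize the input of $\delta^dS$ to $Q_\ell$ and its output to $Q_i$, and fix a generator $g_j$.
Poisson's formula writes this block as the corresponding block of $T$ plus aliasing terms, indexed
by $m\in\Z^d\setminus\{0\}$. Only those with
\[
  |m|\le r:=\delta\rho_{i,j}\rho_{\ell,j},\qquad\text{where}\quad
  \rho_{i,j}:=1+\sup_{\xi\in Q_i}|S_j^{-1}\xi|,
\]
can be non-zero, and Young's inequality gives the same bound for each. There are none if $r<1$,
so their number is at most $3^dr^s$ for \emph{every} $s\ge d$. This yields the factor $\delta^s$,
while $M_1$ absorbs the powers of $\rho$ as long as $s\le2d+2$.

To invert $T$, we truncate its symbol to a finite sum on each $Q_i$ and glue the reciprocals with the
partition of unity, much as in classical proofs of Wiener's lemma \cite{Wie}. The resulting
approximate inverse has a smooth symbol.

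These two steps replace the representation theorem, the factorization and lattice sums, the
non-smooth multipliers and the density arguments. Apart from textbook Fourier analysis, we quote only
two facts that belong to the definition of the spaces: regular partitions of unity exist, and $\Dec$
is a Banach space that does not depend on the partition.

Sections~\ref{sec:notation} and \ref{sec:spaces} fix the setting. Section~\ref{sec:bounded} shows
that $S$ is well-defined and bounded, and Section~\ref{sec:invertible} that it is invertible. The
appendix contains the calculus estimates.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{General notation}
Throughout, $n:=d+1$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for operator norms.
Constants implied by $\lesssim$ depend only on $d$ and $\delta$; they never enter
$C_{d,\CalQ,w}$. For a smooth function $v$, we set
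\[
  [v](\xi):=\max_{1\le\nu\le d}\ \max_{0\le m\le n}|\partial_\nu^mv(\xi)|.
\]
The space $\ell^q_w$ is normed by $\|(w_ic_i)_{i\in J}\|_{\ell^q}$. We use \emph{Schur's test} in the
following form: if $E_{i,j}\ge0$ and all row and column sums of $(w_{i,j}E_{i,j})_{i,j\in J}$ are at
most $K$, then $E$ and its transpose $E^t$ have norm at most $K$ on $\ell^q_w$, for every
$q\in[1,\infty]$.

\subsection{Fourier analysis}
Let $e_\omega(x):=e^{2\pi\mathrm i\,\omega\cdot x}$ and
$\Fourier f(\xi)=\widehat f(\xi):=\int f\,e_{-\xi}\,dx$. The norm
$\|v\|_\FL:=\|\Fourier^{-1}v\|_{L^1}$ dominates $\sup|v|$. It is invariant under complex conjugation
and under invertible affine changes of variable. For a Schwartz function $F$ and
$C\in\mathrm{GL}(d,\R)$, \emph{Poisson's formula} states that
\begin{equation}\label{eq:poisson}
  |\det C|\sum_{k\in\Z^d}F(Ck)=\sum_{m\in\Z^d}\int_{\R^d}F(y)\,e_{C^{-t}m}(y)\,dy .
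\end{equation}

\section{Besov-type spaces}\label{sec:spaces}

\subsection{Covers and partitions of unity}
Let $\CalQ=(Q_i)_{i\in J}$ consist of non-empty open sets $Q_i=S_i(Q_i')$ with union $\CalO$. Write
$i^*:=\{\ell\in J:Q_\ell\cap Q_i\ne\emptyset\}$, and assume that
\[
  N:=\sup_{i\in J}\#\,i^*<\infty,\qquad R:=\sup_{i\in J}\sup_{\xi\in Q_i'}|\xi|<\infty .
\]
A compact subset of $\CalO$ is covered by finitely many $Q_i$, and hence meets only finitely many. A
weight $w:J\to(0,\infty)$ is \emph{$\CalQ$-moderate} if
$C_w:=\sup_i\sup_{\ell\in i^*}w_i/w_\ell<\infty$. We denote by $\Gamma$ the norm of the map
$c\mapsto(\sum_{\ell\in i^*}c_\ell)_{i\in J}$ on $\ell^q_w$. Then $1\le\Gamma\le NC_w$, the upper
bound being Schur's test.

\begin{definition}
A \emph{partition of unity} for $\CalQ$ is a family of functions $\varphi_i\in C_c^\infty(\CalO)$
with $\varphi_i=0$ outside $Q_i$ and $\sum_i\varphi_i=1$ on $\CalO$. It is \emph{regular} if
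$\sup_i\|\partial^\alpha(\varphi_i\circ S_i)\|_{L^\infty}<\infty$ for every multi-index $\alpha$.
\end{definition}

The cover is \emph{affinely generated} if, in addition,
$\sup_i\sup_{\ell\in i^*}\|A_i^{-1}A_\ell\|<\infty$ and there are open sets $Q_i''$ with
$\overline{Q_i''}\subset Q_i'$ and $\bigcup_iS_i(Q_i'')=\CalO$, such that only finitely many distinct
sets occur among the $Q_i'$ and $Q_i''$. For us, these conditions serve only to ensure that a regular
partition of unity exists \cite[Theorem~2.8]{Voi16}. We fix one and put
\[
  P:=\max_{|\alpha|\le n}\sup_{i\in J}\|\partial^\alpha(\varphi_i\circ S_i)\|_{L^\infty},
  \qquad \varphi_i^*:=\sum_{\ell\in i^*}\varphi_\ell .
\]
Note that $\varphi_i^*=1$ on $Q_i$.

\subsection{Besov-type spaces}
Let $Z'(\CalO)$ be the dual of $\Fourier(C_c^\infty(\CalO))$. The Fourier transform
$\widehat f:=f\circ\Fourier$ identifies it with the space $\mathcal D'(\CalO)$ of distributions. Both
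spaces carry their weak-$*$ topologies. Each $v\in C^\infty(\CalO)$ defines a continuous operator
$v(D)f:=\Fourier^{-1}(v\widehat f\,)$ on $Z'(\CalO)$. If $v\in C_c^\infty(\CalO)$, then $v(D)f$ is
the smooth function $x\mapsto\widehat f(ve_x)$, all of whose derivatives grow at most polynomially.
By Young's inequality,
\begin{equation}\label{eq:young}
  \|(uv)(D)f\|_{L^p}\le\|u\|_\FL\,\|v(D)f\|_{L^p},\qquad u,v\in C_c^\infty(\CalO).
\end{equation}

Fix $p,q\in[1,\infty]$ and a $\CalQ$-moderate weight $w$. The space $X:=\Dec$ consists of all
$f\in Z'(\CalO)$ for which \eqref{eq:norm} is finite. It is a Banach space, and every partition of
unity that is bounded in $\FL$ gives an equivalent norm
\cite[Corollary~3.18 and Theorem~3.21]{Voi23}.

The series that define $S$ and $T$ will both be summed by the next lemma.

\begin{lemma}\label{lem:sum}
Let $(f_\lambda)$ be a countable family in $Z'(\CalO)$ such that
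$F_i:=\sum_\lambda|\varphi_i(D)f_\lambda|\in L^p$ for every $i\in J$. Then $f:=\sum_\lambda f_\lambda$
converges unconditionally in $Z'(\CalO)$, and $\varphi_i(D)f=\sum_\lambda\varphi_i(D)f_\lambda$
almost everywhere.
\end{lemma}

\begin{proof}
For every Schwartz function $\psi$ we have
$\widehat{f_\lambda}(\varphi_i\psi)=\int\varphi_i(D)f_\lambda\cdot\widehat\psi\,dx$. If $\psi$ is
supported in a compact set $K\subset\CalO$, it follows that
\[
  \sum_\lambda|\widehat{f_\lambda}(\psi)|
  \le\|\widehat\psi\|_{L^{p'}}\sum_{i:\,Q_i\cap K\ne\emptyset}\|F_i\|_{L^p},
  \qquad \frac1p+\frac1{p'}=1 .
\]
The last sum is finite, so $\sum_\lambda\widehat{f_\lambda}$ converges unconditionally to a
distribution on $\CalO$. Summing the first identity over $\lambda$, with Fubini's theorem, gives the
formula for $\varphi_i(D)f$.
\end{proof}

\subsection{The extended pairing}
As in \cite{RVV}, the coefficients of $f\in X$ are defined by
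\begin{equation}\label{eq:pairing}
  \langle f\mid g_{j,k}\rangle
  :=\sum_{\ell\in J}\widehat f\big(\,\overline{\varphi_\ell\,\widehat{g_{j,k}}}\,\big),
\end{equation}
where the series is required to converge absolutely. For $f\in L^2$ this is the usual inner product,
by dominated convergence, because $\sum_\ell|\varphi_\ell|\le NP$ and $\CalO$ has full measure.

\section{Boundedness of the frame operator}\label{sec:bounded}

In this section we assume only that $M_1<\infty$, and $\delta>0$ is arbitrary. From now on we fix an
exponent $s\in[d,2d+2]$. For Theorem~\ref{thm:intro}, one takes $s=d+2$.

\subsection{Band-limited pieces of the generators}
For $i,j\in J$, let
\[
  \gamma_j:=\widehat g\circ S_j^{-1},\quad
  h_{i,j}:=\Fourier^{-1}(\varphi_i\gamma_j),\quad
  \rho_{i,j}:=1+\sup_{\xi\in Q_i}|S_j^{-1}\xi|,\quad
  E_{i,j}:=\rho_{i,j}^s\,\|h_{i,j}\|_{L^1}.
\]
Each $h_{i,j}$ is a Schwartz function, and
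\begin{equation}\label{eq:piece}
  \varphi_i(D)g_{j,k}=\delta^{-d/2}\,|\det C_j|^{1/2}\,h_{i,j}(\cdot-C_jk).
\end{equation}
The quantity $M_1$ enters the proof only through the following lemma.

\begin{lemma}\label{lem:matrix}
We have $w_{i,j}E_{i,j}\le(1+2R)^s(2d)^nP\,M_{i,j}$. Consequently, $E$ and $E^t$ have norm at most
$(1+2R)^s(2d)^nP\,M_1$ on $\ell^q_w$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sobolev} and the chain rule \eqref{eq:chain} give
\[
  \|h_{i,j}\|_{L^1}\le(2d)^nP\,a_{i,j}^n\int_{Q_i'}G(S_{i,j}\xi)\,d\xi .
\]
The set $S_j^{-1}(Q_i)=S_{i,j}(Q_i')$ has diameter at most $2Ra_{i,j}$. Hence, for every
$\xi\in Q_i'$,
\[
  \rho_{i,j}\le1+|S_{i,j}\xi|+2Ra_{i,j}\le(1+2R)\,a_{i,j}\,(1+|S_{i,j}\xi|).
\]
Move $\rho_{i,j}^s$ under the integral and use $s\le2n$. This proves the first claim, and Schur's test
gives the second.
\end{proof}

We also need a form of the Plancherel--P\'olya inequality \cite{PP}. For a continuous function $F$,
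let $\sigma_jF(k):=\sup_{x\in k+[0,1]^d}|F(C_jx)|$, $k\in\Z^d$.

\begin{lemma}\label{lem:sampling}
If $r\in[1,\infty]$, $F\in L^r(\R^d)$ and $\supp\widehat F\subset\overline{Q_i}$, then
\[
  \|\sigma_jF\|_{\ell^r}\lesssim\rho_{i,j}^d\,|\det C_j|^{-1/r}\,\|F\|_{L^r}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $H:=(e_{-b_j}F)\circ C_j$ is supported in
$\delta S_j^{-1}(\overline{Q_i})$, and hence in the open ball of radius $b:=\delta\rho_{i,j}$ about
the origin. Fix a Schwartz function $\eta$ with $\widehat\eta=1$ on the unit ball. Then
$H=H*b^d\eta(b\,\cdot)$, so that
$\|\partial^\alpha H\|_{L^r}\le b^{|\alpha|}\|\partial^\alpha\eta\|_{L^1}\|H\|_{L^r}$. Applying
$\sup_{[0,1]}|v|\le\int_0^1(|v|+|v'|)$ in each variable, and then H\"older's inequality, gives
\[
  \sigma_jF(k)=\sup_{k+[0,1]^d}|H|\le\sum_{\alpha\in\{0,1\}^d}\|\partial^\alpha H\|_{L^r(k+[0,1]^d)} .
\]
Now take $\ell^r$ norms and use $\|H\|_{L^r}=|\det C_j|^{-1/r}\|F\|_{L^r}$.
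\end{proof}

\subsection{Boundedness of analysis and synthesis operators}
Let $Y$ be the space of sequences $c=(c_{j,k})_{j\in J,k\in\Z^d}$ with finite norm
\[
  \|c\|_Y:=\|y(c)\|_{\ell^q_w},\qquad
  y_j(c):=|\det C_j|^{\frac1p-\frac12}\,\|c_{j,\cdot}\|_{\ell^p}.
\]
Given $f\in X$, put
\[
  f_{\ell,j}:=(\overline{\varphi_\ell\gamma_j})(D)f,\qquad z_\ell:=\|\varphi_\ell^*(D)f\|_{L^p}.
\]
Since $\varphi_\ell^*=1$ on $Q_\ell$, inequality \eqref{eq:young} and the definition of $\Gamma$ show
that
\begin{equation}\label{eq:z}
  \|f_{\ell,j}\|_{L^p}\le\|h_{\ell,j}\|_{L^1}\,z_\ell,\qquad\|z\|_{\ell^q_w}\le\Gamma\,\|f\|_X .
\end{equation}
In this notation, \eqref{eq:pairing} reads, term by term,
\begin{equation}\label{eq:coeff}
  \langle f\mid g_{j,k}\rangle=\delta^{-d/2}\,|\det C_j|^{1/2}\sum_{\ell\in J}f_{\ell,j}(C_jk).
\end{equation}

\begin{proposition}\label{prop:bounded}
The operators
\[
  \analysis:X\to Y,\quad f\mapsto(\langle f\mid g_{j,k}\rangle)_{j,k},
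  \qquad
  \synthesis:Y\to X,\quad c\mapsto\sum_{j,k}c_{j,k}\,g_{j,k}
\]
are well-defined and bounded. The series \eqref{eq:pairing} converges absolutely, and the series
defining $\synthesis c$ converges unconditionally in $Z'(\CalO)$. In particular,
$S=\synthesis\analysis$ is bounded on $X$.
\end{proposition}

\begin{proof}
Let $\theta_{j,k}:=\delta^{-d/2}|\det C_j|^{1/2}\sum_\ell|f_{\ell,j}(C_jk)|$. By
Lemma~\ref{lem:sampling} with $r=p$, by \eqref{eq:z}, and because $s\ge d$,
\[
  y_j(\theta)\lesssim\sum_{\ell\in J}\rho_{\ell,j}^d\,\|f_{\ell,j}\|_{L^p}\le(E^tz)_j .
\]
Thus $\|\theta\|_Y\lesssim\|E^t\|\,\Gamma\,\|f\|_X$. In view of \eqref{eq:coeff} and
Lemma~\ref{lem:matrix}, this proves the claims about $\analysis$.

Next, let $c\in Y$. For $x\in m+[0,1]^d$ with $m\in\Z^d$, we have
$|h_{i,j}(C_jx-C_jk)|\le\sigma_jh_{i,j}(m-k)$. Young's inequality on $\Z^d$ and
Lemma~\ref{lem:sampling} with $r=1$ therefore give
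\begin{align*}
  \Big\|\sum_k|c_{j,k}|\,|h_{i,j}(\cdot-C_jk)|\Big\|_{L^p}
  &\le|\det C_j|^{\frac1p}\,\big\||c_{j,\cdot}|*\sigma_jh_{i,j}\big\|_{\ell^p}\\
  &\lesssim|\det C_j|^{\frac1p-1}\,E_{i,j}\,\|c_{j,\cdot}\|_{\ell^p}.
\end{align*}
By \eqref{eq:piece}, summation over $j$ yields
\begin{equation}\label{eq:synthesis}
  \Big\|\sum_{j,k}|c_{j,k}|\,|\varphi_i(D)g_{j,k}|\Big\|_{L^p}\lesssim\big(E\,y(c)\big)_i<\infty .
\end{equation}
So Lemma~\ref{lem:sum} applies to the series $\synthesis c$, and
$\|\synthesis c\|_X\lesssim\|E\|\,\|c\|_Y$.
\end{proof}

\begin{remark}\label{rem:pairing}
Two further statements of \cite{RVV} follow at once, although we do not need them.

(i) The coefficients do not depend on the partition of unity. Let $(\psi_i)_{i\in J}$ be another one,
bounded in $\FL$. The function $\overline{\psi_i}(D)f_{\ell,j}$ vanishes unless $i\in\ell^*$, has
Fourier support in $\overline{Q_\ell}$, and has $L^p$ norm at most
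$\|\psi_i\|_\FL\|f_{\ell,j}\|_{L^p}$. The estimate for $\theta$ thus shows that
$\sum_{i,\ell}\widehat f(\,\overline{\psi_i\varphi_\ell\widehat{g_{j,k}}}\,)$ converges absolutely.
The two orders of summation give the two pairings.

(ii) By \eqref{eq:piece} and Lemma~\ref{lem:sampling}, we have
$w_{i,j}|\det C_j|^{1/2}\|\sigma_j(\varphi_i(D)g_j)\|_{\ell^1}\lesssim w_{i,j}E_{i,j}$. The matrix on
the left therefore has bounded row and column sums. This is what \cite{RVV} calls
$(w,w,\Phi)$-adaptedness of the system, for $\Phi=(\varphi_i)_{i\in J}$.
\end{remark}

\section{Invertibility of the frame operator}\label{sec:invertible}

We now assume \eqref{eq:calderon} and $M_0,M_1<\infty$, and we write $\tau_j:=|\gamma_j|^2$.

\subsection{The main term}

\begin{proposition}\label{prop:main}
For $f\in X$, the series $Tf:=\sum_j\tau_j(D)f$ satisfies the hypothesis of Lemma~\ref{lem:sum}. The
operator $T$ is bounded and invertible on $X$, with
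\[
  \|T^{-1}\|\le\Lambda:=(8n)^n\,(2d)^{n^2}\,NP\,\frac{M_0^n}{\lowA^{n+1}} .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{Boundedness.} By the chain rule \eqref{eq:chain} and the definition of $M_0$,
\begin{equation}\label{eq:M0}
  \sum_{j\in J}\big\|[\tau_j\circ S_i]\big\|_{L^n(Q_i')}\le(2d)^nM_0\qquad\text{for all }i\in J.
\end{equation}
The sets $Q_i'$ are uniformly bounded, so Lemma~\ref{lem:sobolev} and H\"older's inequality show that
$\sup_i\sum_j\|\varphi_i\tau_j\|_\FL$ is finite. Hence so is
$B:=\sup_i\sum_j\|\varphi_i^*\tau_j\|_\FL$. By \eqref{eq:young},
\[
  \sum_j\|(\varphi_i\tau_j)(D)f\|_{L^p}\le B\,\|\varphi_i(D)f\|_{L^p}.
\]
Thus Lemma~\ref{lem:sum} applies, and $\|T\|\le B$.

\medskip

\textbf{Step 2.} \emph{Local inverses.} Let $0<\varepsilon<\min\{\lowA/2,1/\Lambda\}$. For each
$i\in J$, choose a finite set $J_i\subset J$ with
\[
  \sum_{j\notin J_i}\|\varphi_i^*\tau_j\|_\FL\le\varepsilon,
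  \qquad\text{and put}\qquad t_i:=\sum_{j\in J_i}\tau_j\in C^\infty(\R^d).
\]
On $Q_i$, the omitted functions $\tau_j$ add up to at most $\varepsilon$. By \eqref{eq:calderon}, we
get $t_i\ge\lowA/2$ almost everywhere on the open set $Q_i$, and by continuity everywhere on its
closure. Hence $u_i:=\varphi_i/t_i$, extended by zero, belongs to $C_c^\infty(\CalO)$.
Lemmas~\ref{lem:sobolev} and \ref{lem:reciprocal}, followed by \eqref{eq:M0} and $2\cdot n!\le n^n$,
give
\[
  \|u_i\|_\FL
  \le2^nP\cdot n!\,\frac2\lowA\Big(\frac4\lowA\Big)^n\int_{Q_i'}[t_i\circ S_i]^n\,d\xi
  \le\frac\Lambda N .
\]

\medskip

\textbf{Step 3.} \emph{Gluing.} The locally finite sum $u:=\sum_iu_i$ is smooth on $\CalO$. Let
$U:=u(D)$. Since $u\varphi_\ell=\sum_{i\in\ell^*}u_i\varphi_\ell$, inequality \eqref{eq:young} gives
$\|U\|\le\Lambda$ on $X$. The operator $U$ is continuous on $Z'(\CalO)$ and commutes with each
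$\tau_j(D)$. Hence $UT=TU$, and
\[
  \varphi_\ell(D)UTf=\sum_{i\in\ell^*}\sum_{j\in J}(u_i\tau_j\varphi_\ell)(D)f .
\]
Because $u_it_i=\varphi_i$, the terms with $j\in J_i$ add up to $\varphi_\ell(D)f$. In the other terms
we write $u_i\tau_j=u_i\cdot\varphi_i^*\tau_j$. By \eqref{eq:young}, their $L^p$ norms add up to at
most $\Lambda\varepsilon\|\varphi_\ell(D)f\|_{L^p}$. Therefore
$\|UT-\mathrm{id}\|\le\Lambda\varepsilon<1$, and $UT=TU$ is invertible by the Neumann series. It
follows that $T$ is invertible, with
$\|T^{-1}\|=\|(UT)^{-1}U\|\le\Lambda/(1-\Lambda\varepsilon)$. Finally, let $\varepsilon\to0$.
\end{proof}

\subsection{The remainder term}

\begin{proposition}\label{prop:remainder}
For every $\delta>0$,
\[
  \|\delta^dS-T\|_{X\to X}\le3^d\,(1+2R)^{2s}\,(2d)^{2n}\,\Gamma P^2\,M_1^2\,\delta^s .
\]
\end{proposition}

\begin{proof}
Let $f\in X$ and $i\in J$. By \eqref{eq:piece}, \eqref{eq:coeff} and Lemma~\ref{lem:sum},
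\[
  \delta^d\,\varphi_i(D)Sf(x)
  =\sum_{j\in J}\sum_{\ell\in J}|\det C_j|\sum_{k\in\Z^d}f_{\ell,j}(C_jk)\,h_{i,j}(x-C_jk)
\]
for almost every $x$. The order of summation is immaterial: \eqref{eq:synthesis}, applied to
$c=\theta$, shows that the triple series converges absolutely almost everywhere.

The function $y\mapsto f_{\ell,j}(y)\,h_{i,j}(x-y)$ is a Schwartz function, and
$C_j^{-t}=A_j/\delta$. Poisson's formula \eqref{eq:poisson} therefore gives
\[
  \delta^d\,\varphi_i(D)Sf=\sum_{j\in J}\sum_{\ell\in J}\sum_{m\in\Z^d}V_{j,\ell,m},
  \qquad V_{j,\ell,m}:=h_{i,j}*(e_{A_jm/\delta}\,f_{\ell,j}).
\]
For $m=0$ we have $V_{j,\ell,0}=(\varphi_i\overline{\varphi_\ell}\,\tau_j)(D)f$, which vanishes unless
$\ell\in i^*$. Summing first over $\ell$ and then over $j$, we see that these terms contribute exactly
$\varphi_i(D)Tf$.

It remains to bound the terms with $m\ne0$. By Young's inequality and \eqref{eq:z}, each of them
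satisfies
\[
  \|V_{j,\ell,m}\|_{L^p}\le\|h_{i,j}\|_{L^1}\,\|h_{\ell,j}\|_{L^1}\,z_\ell .
\]
The two convolution factors of $V_{j,\ell,m}$ have Fourier supports in $\overline{Q_i}$ and in
$\overline{Q_\ell}+A_jm/\delta$. If $V_{j,\ell,m}\ne0$, then $A_jm/\delta=\xi-\xi'$ for some
$\xi\in\overline{Q_i}$ and $\xi'\in\overline{Q_\ell}$, and so
\[
  |m|=\delta\,|S_j^{-1}\xi-S_j^{-1}\xi'|
  \le\delta\,(1+|S_j^{-1}\xi|)(1+|S_j^{-1}\xi'|)
  \le\delta\rho_{i,j}\rho_{\ell,j}=:r .
\]
The number of $m\in\Z^d$ with $0<|m|\le r$ is zero if $r<1$, and at most $(3r)^d$ if $r\ge1$. In both
cases it is at most $3^dr^s$. Consequently,
\[
  \|\varphi_i(D)(\delta^dS-T)f\|_{L^p}
  \le3^d\delta^s\sum_{j\in J}\sum_{\ell\in J}E_{i,j}\,E_{\ell,j}\,z_\ell
  =3^d\delta^s\,(EE^tz)_i .
\]
Take $\ell^q_w$ norms and apply Lemma~\ref{lem:matrix} and \eqref{eq:z}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro}}
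The two propositions combine into the following precise criterion.

\begin{theorem}\label{thm:main}
Let $\CalQ$ and $w$ be as in Theorem~\ref{thm:intro}, and let $p,q\in[1,\infty]$. Assume
\eqref{eq:calderon} and $M_0,M_1<\infty$. Then $S$ is well-defined and bounded on $\Dec$ for every
$\delta>0$. It is boundedly invertible if, for some $s\in[d,2d+2]$,
\begin{equation}\label{eq:condition}
  K_s\,M_0^{d+1}M_1^2\,\delta^s<\lowA^{d+2},
  \qquad K_s:=(24n)^n\,(2d)^{n^2+2n}\,(1+2R)^{2s}\,N\,\Gamma P^3 .
\end{equation}
\end{theorem}

\begin{proof}
Boundedness is part of Proposition~\ref{prop:bounded}. Under \eqref{eq:condition},
Propositions~\ref{prop:main} and \ref{prop:remainder} give $\|T^{-1}\|\,\|\delta^dS-T\|<1$. Hence
$\delta^dS=T\big(\mathrm{id}+T^{-1}(\delta^dS-T)\big)$ is invertible.
\end{proof}

Theorem~\ref{thm:intro} is the case $s=d+2$, with
$C_{d,\CalQ,w}:=\sup_{q\in[1,\infty]}K_{d+2}^{1/(d+2)}$. The supremum is finite because $q$ enters
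only through $\Gamma\le NC_w$. \qed

\begin{remark}\label{rem:constant}
In our notation, the $(d+2)$-th power of the constant in \cite[Theorem~7.5]{RVV} is, for each $q$, at
least $\kappa_d\,(1+R)^{3d+4}N^2\,\Gamma^3P^3$, where
\[
  \kappa_d=(2d)^{n^2}(8d)^{2n}\,12^{5n}\,n^{8d+10}\cdot\frac{72\,n^{5/2}\,2^{d+2}}{\pi^{3d}}
  \cdot\Big(\frac{0.8\,n^2}{e\ln(n+1)}\Big)^n .
\]
The last factor exceeds $1$ for $n\ge2$, and $\pi^3<12^2$. Hence
$\kappa_d>4^{2n}(24n)^n(2d)^{n^2+2n}$. Since $(1+2R)^{2d+4}\le4^{2n}(1+R)^{3d+4}$ and $N,\Gamma\ge1$,
that constant is larger than $K_{d+2}^{1/(d+2)}$. Every $\delta$ admitted in \cite{RVV} therefore
satisfies \eqref{eq:condition} with $s=d+2$.
\end{remark}

\subsection{Banach frames and atomic decompositions}
We also recover \cite[Corollary~7.6]{RVV}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, including \eqref{eq:condition}, the operator
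$S^{-1}\synthesis$ is a bounded left inverse of $\analysis$, and $\analysis S^{-1}$ is a bounded right
inverse of $\synthesis$. In particular, \eqref{eq:expansion} holds for every $f\in\Dec$, with
coefficients in $Y$ and unconditional convergence in $Z'(\CalO)$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:bounded} with the invertibility of $S=\synthesis\analysis$.
\end{proof}

\appendix

\section{Estimation of the \texorpdfstring{$\Fourier L^1$}{FL1} norm}

\subsection{A Sobolev embedding}

\begin{lemma}\label{lem:sobolev}
If $v$ is smooth on a neighbourhood of $\overline{Q_i}$, then
\[
  \|\varphi_iv\|_\FL\le2^nP\int_{Q_i'}[v\circ S_i]\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $h:=(\varphi_iv)\circ S_i\in C_c^\infty(\R^d)$ and
$\mu(x):=\max\{1,2\pi|x_1|,\dots,2\pi|x_d|\}$. Integration by parts gives
$\mu^n\,|\Fourier^{-1}h|\le\int[h]\,d\xi$, and
\[
  \int_{\R^d}\mu^{-n}\,dx=\pi^{-d}\Big(1+d\int_1^\infty t^{-2}\,dt\Big)=\frac{d+1}{\pi^d}\le1 .
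\]
Thus $\|\varphi_iv\|_\FL=\|h\|_\FL\le\int[h]\,d\xi$. On $Q_i'$, the Leibniz rule gives
$[h]\le2^nP\,[v\circ S_i]$. Outside $Q_i'$ we have $[h]=0$ almost everywhere, because the derivatives
of a smooth function vanish almost everywhere on its zero set.
\end{proof}

\subsection{The chain rule}
The linear part of $S_{i,j}$ is $A_j^{-1}A_i$, whose entries are bounded by $a_{i,j}$. For smooth
$v$, the derivative $\partial_\nu^m(v\circ S_{i,j})$ is therefore a sum of $d^m$ terms
$(\partial^\alpha v)\circ S_{i,j}$ with $|\alpha|=m$, each with a coefficient of modulus at most
$a_{i,j}^m$. We apply this to $v=\widehat g$ and to $v=|\widehat g|^2$. The derivatives of the latter
up to order $n$ are bounded by $2^nG^2$, by the Leibniz rule. Hence
\begin{equation}\label{eq:chain}
  [\gamma_j\circ S_i]\le(d\,a_{i,j})^n\,G\circ S_{i,j},\qquad
  [\tau_j\circ S_i]\le(2d\,a_{i,j})^n\,G^2\circ S_{i,j}.
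\end{equation}

\subsection{Derivatives of a reciprocal}

\begin{lemma}\label{lem:reciprocal}
If $v$ is smooth near $\xi$ and $v(\xi)\ge a>0$, then
\[
  [1/v](\xi)\le\frac{n!}{a}\Big(\frac{2\,[v](\xi)}{a}\Big)^n .
\]
\end{lemma}

\begin{proof}
Fix $\nu$, and put $L:=[v](\xi)/a\ge1$ and $y_m:=|\partial_\nu^m(1/v)(\xi)|/m!$. Then $y_0\le1/a$.
The Leibniz rule, applied to $v\cdot(1/v)=1$, gives $y_m\le L\,(y_0+\dots+y_{m-1})$ for
$1\le m\le n$. By induction, $y_m\le(2L)^m/a$.
\end{proof}

\end{document}
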